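\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{Convergence of the residual whiteness principle in deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The residual whiteness principle chooses a regularization parameter by minimizing the normalized
autocorrelation of the residual. It needs no noise level, and has been used in imaging without a
convergence theory. We determine when it converges for Tikhonov regularization. We prove an oracle
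inequality for arbitrary signals, general convolutions and non-Gaussian noise. For polynomially
ill-posed problems in dimension $d$ we deduce that the rule recovers $f$ if and only if
$K^d\sum_{|k|\ge K}|f_k|^4\to0$, and we characterize the functions for which it attains the oracle rate.
It converges for all planar images of bounded variation, and on the Sobolev space $H^\beta$ exactly
when $\beta\ge d/4$. We also show that minimizing the discrepancy of the cumulative periodogram can
diverge for every $f$, whereas maximizing the spectral flatness of the residual converges for every $f$.
\end{abstract}

\section{Introduction and main result}
We study the recovery of a real function $f\in L^2(\TT^d)$, with Fourier coefficients $f_k$, from
$n=N^d$ blurred and noisy pixels
\begin{equation}\label{model}
y(x)=\sum_{k\in F_N}a_kf_k\,e^{2\pi i k\cdot x/N}+\sigma\xi(x),\qquad x\in(\ZZ/N\ZZ)^d .
\end{equation}
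Here $N\ge3$ is odd, $F_N=\{k\in\ZZ^d:|k|_\infty<N/2\}$, and $a_k=\bar a_{-k}$ is the known symbol of the
blur. The $\xi(x)$ are i.i.d.\ with mean zero, variance one and a finite eighth moment. Their law and
the level $\sigma$ are unknown. The discrete Fourier coefficients of the data are
\[
Y_k=a_kf_k+\e z_k,\qquad \e=\frac{\sigma}{\sqrt n},\qquad
z_k=\frac1{\sqrt n}\sum_x\xi(x)e^{-2\pi ik\cdot x/N}.
\]

Given $\mu>0$ and a penalty symbol $\ell_k=\ell_{-k}\ge0$, the \emph{Tikhonov estimator} $\hat f_\mu$
minimizes $\mu\sum|Y_k-a_kg_k|^2+\sum\ell_k^2|g_k|^2$ over the functions $g$ with frequencies in $F_N$. We
assume that $a_k$ and $\ell_k$ never vanish together. The residual $\rho_\mu$, the difference between
the data and the blurred estimate, has Fourier coefficients $\sqrt{u_k(\mu)}\,Y_k$, where
\[
u_k(\mu)=(1+\mu\lambda_k)^{-2},\qquad \lambda_k=|a_k|^2/\ell_k^2\in[0,\infty].
\]
A good choice of $\mu$ ought to leave a residual that resembles white noise. The \emph{residual
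whiteness principle} therefore minimizes the size of its normalized circular autocorrelation,
\begin{equation}\label{W}
W(\mu)=\frac{\|\rho_\mu\star\rho_\mu\|^2}{\|\rho_\mu\|^4}
=\frac{n\sum_k u_k(\mu)^2|Y_k|^4}{\bigl(\sum_ku_k(\mu)|Y_k|^2\bigr)^2},
\end{equation}
with $W=\infty$ for a zero residual. We let $\hat\mu$ be any measurable choice with
$W(\hat\mu)\le\inf_{\mu>0}W(\mu)+1/n$, and write $\hat f=\hat f_{\hat\mu}$. The search is over the whole
half-line.

Whiteness of the residual was proposed as a guide to regularization by Rust (see \cite{RO}) and by
Hansen, Kilmer and Kjeldsen \cite{HKK}, who worked with the cumulative periodogram. Autocorrelation
measures were used by Almeida and Figueiredo \cite{AF}, and the rule (\ref{W}) is that of Lanza,
Pragliola and Sgallari \cite{LPS}. It has since been carried over to super-resolution \cite{PCLS}, Poisson
data \cite{BLPS}, bilevel learning \cite{SPLDC} and microscopy \cite{Ago}. Its support in this literature
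is numerical, and \cite{SPLDC} describes its use as heuristic. To our knowledge it has remained open
whether the rule converges as the noise tends to zero.

The answer is not evident. In an ill-posed problem no rule that ignores the noise level converges under
worst-case noise \cite{Bak}. For random or suitably irregular noise there are positive results on other
rules, such as generalized cross-validation \cite{Li} and quasi-optimality and its relatives
\cite{BR,Kin,Jahn}. These do not apply to (\ref{W}), which is quartic in the data and is not an estimate
of a risk.

Our basic inequality, Theorem~\ref{oracle}, needs no decay condition on $a_k$. For the consequences in
$L^2$ we assume that the problem is polynomially ill-posed: uniformly in $N$ and $k$,
\begin{equation}\label{poly}
\begin{gathered}
|a_k|\asymp(1+|k|)^{-p},\qquad \ell_k\asymp|k|^\nu\ \ (k\ne0),\qquad \ell_0=0,\qquad \e=\e_0N^{-\tau},\\
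\text{where}\quad p>0,\quad\nu\ge0,\quad 2p+4\nu>d,\quad 0<\tau\le p+d/4,\quad\e_0>0 .
\end{gathered}
\end{equation}
The usual gradient penalty has $\nu=1$. The inequality $2p+4\nu>d$ makes the variance of $\hat f_\mu$
bounded in $N$ for fixed $\mu$ and $\e$. A fixed noise level $\sigma$ per pixel corresponds to
$\tau=d/2$, and is included when $p\ge d/4$.

Put $r=p+\nu$ and $\omega(x)=\min(1,x)^{4r}$. We measure the part of $f$ beyond frequency $K$ in two ways:
\begin{equation}\label{bgamma}
b(K)=\sum_{k\ne0}|f_k|^2\,\omega\Bigl(\frac{|k|}K\Bigr),\qquad
\gamma(K)^2=K^{4p+d}\,T(K),\qquad
T(K)=\sum_{k\ne0}\frac{|f_k|^4}{|k|^{4p}}\,\omega\Bigl(\frac{|k|}K\Bigr)^2 .
\end{equation}
The first has the order of the squared bias at $\mu=K^{2r}$. The second is an $\ell^4$ counterpart. It is
comparable to $b(K)$ when the bias is spread evenly over the frequencies of size about $K$, and larger when
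the bias is concentrated on a few of them. Let $R_N(f)=\inf_{\mu>0}\E\|\hat f_\mu-f\|^2$ be the oracle risk.

\begin{thm}\label{main}
Assume (\ref{poly}), fix $f\in L^2(\TT^d)$ and let $N\to\infty$.
\begin{enumerate}
\item[(i)] $\|\hat f-f\|\to0$ in probability if and only if
\begin{equation}\label{cond}
K^d\sum_{|k|\ge K}|f_k|^4\to0\qquad\text{as }K\to\infty .
\end{equation}
If the left side of (\ref{cond}) is unbounded, then $\|\hat f-f\|$ is not bounded in probability.
\item[(ii)] If $f$ is not constant, then $\|\hat f-f\|^2=O_P(R_N(f))$ if and only if $\gamma(K)=O(b(K))$ as
$K\to\infty$.
\end{enumerate}
\end{thm}

Condition (\ref{cond}) involves neither the blur nor the penalty. It fails for some H\"older continuous
functions. The reason is that $W$ charges a frequency left in the residual by the \emph{square} of its
signal-to-noise ratio. A few strong frequencies can then force the rule to fit all the noise below them.

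For the worst case over smoothness classes, let $\mathcal S^\beta=\{f:\sum|k|^{2\beta}|f_k|^2\le1\}$ and
$\mathcal H^\beta=\{f:|f_k|\le|k|^{-\beta-d/2}\text{ for }k\ne0\}$. On both, the minimax rate for the squared
error is the classical $\e^{4\beta/(2\beta+2p+d)}$ (cf.\ \cite{Cav}).

\begin{cor}\label{rates}
Assume (\ref{poly}).
\begin{enumerate}
\item[(i)] The rule converges for every $f\in H^\beta(\TT^d)$ if and only if $\beta\ge d/4$.
\item[(ii)] If $d/4<\beta\le p+2\nu$, then $\|\hat f-f\|^2=O_P(\e^{(8\beta-2d)/(4\beta+4p+d)})$ uniformly over
$\mathcal S^\beta$. This order, which is slower than the minimax rate, is attained with probability at least
$1/2$ along a sequence in $\mathcal S^\beta$.
\item[(iii)] If $0<\beta<p+2\nu-d/4$, then $\|\hat f-f\|^2=O_P(\e^{4\beta/(2\beta+2p+d)})$ uniformly over
$\mathcal H^\beta$.
\end{enumerate}
\end{cor}

In the plane the rule converges for all images of bounded variation. It attains the oracle rate for a
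disc, but not for a square. The way in which whiteness is measured also matters. For fixed $\sigma$ and
$p>d/2$, the cumulative periodogram rule diverges with asymptotic probability at least $1/2$ for
\emph{every} $f$ (Theorem~\ref{ncp}). The ratio of the arithmetic to the geometric mean of the residual
periodogram gives a rule that converges for every $f$ and is minimax on Sobolev balls
(Theorem~\ref{flat}).

\subsection{Organization of the paper}
Section~\ref{SecRWP} contains the oracle inequality and the proof of Theorem~\ref{main}.
Section~\ref{SecOther} treats the other two measures of whiteness. In Section~\ref{SecCond} we prove
Corollary~\ref{rates} and examine the conditions in examples, and Section~\ref{SecDisc} discusses the scope
of the results. Deferred proofs are in Section~\ref{SecProofs} and auxiliary lemmas in
Section~\ref{SecTech}.

\subsection{Notation}
We write $\|\cdot\|$ for the $L^2$ norm of a function and the Euclidean norm of a vector. The constants
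$c,C$ and those implied by $\lesssim$ and $\asymp$ do not depend on $N$, $K$ or $k$. Sums involving $u_k$ or
$z_k$ run over $F_N$. We set
\[
\theta_k=a_kf_k/\e,\qquad s_k=|\theta_k|^2,\qquad X_k=|Y_k|^2/\e^2=|\theta_k+z_k|^2 .
\]

\section{Residual whiteness}\label{SecRWP}
The deterministic quantity that governs the rule is
\[
\Phi(\mu)=B(\mu)+V(\mu),\qquad B(\mu)=\sum_k\bigl(u_k(\mu)s_k\bigr)^2,\qquad
V(\mu)=\sum_k\bigl(1-u_k(\mu)\bigr)^2 .
\]
The term $B$ is decreasing and measures the signal left in the residual. The term $V$ is increasing and
counts the fitted frequencies. Comparing a criterion uniformly with such a sum is the technique used for
ordered smoothers by Kneip \cite{Kneip} and for empirical Bayes criteria by Sniekers and van der Vaart
\cite{SV}. Here we must in addition deal with the fourth powers and the random denominator in (\ref{W}).

Enumerate $F_N$ so that $\lambda_{(1)}\ge\dots\ge\lambda_{(n)}$. We call a vector \emph{monotone} if it is
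monotone in this enumeration; every $u(\mu)$ is nondecreasing. If all $\lambda_k$ are equal, then $W$ does
not depend on $\mu$. We therefore assume that, for some $\kappa>0$,
\begin{equation}\label{spread}
\lambda_{(m)}\ge2\lambda_{(n+1-m)}\qquad\text{for some integer }m\in[\kappa n,n/2].
\end{equation}

\begin{thm}[Oracle inequality]\label{oracle}
If (\ref{spread}) holds, then for every $f$ and every $\sigma>0$,
\[
\E\min\bigl(\Phi(\hat\mu),n\bigr)\le C\Bigl(\inf_{\mu>0}\Phi(\mu)+\log^3n\Bigr),
\]
where $C$ depends only on $\kappa$ and $\E\xi(0)^8$.
\end{thm}

\begin{proof}
We first remove the denominator. Let $L(v)=\sum_k(v_kX_k-2)^2$. Minimizing a quadratic in $t$ gives
\[
\min_{t\ge0}L\bigl(tu(\mu)\bigr)=4n\bigl(1-1/W(\mu)\bigr).
\]
Let $\hat t$ attain this minimum for $\hat u=u(\hat\mu)$, and put $\hat v=\hat t\hat u$. Fix a deterministic
$\mu$ and abbreviate $u=u(\mu)$ and $\Phi=\Phi(\mu)$. Since $W\ge1$, the definition of $\hat\mu$ gives
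\begin{equation}\label{basic}
L(\hat v)\le L(u)+4 .
\end{equation}

Split $F_N$ into $I=\{k\ne0:s_k\le1\}$ and its complement $J$. From
$(u_ks_k)^2+(1-u_k)^2\ge\min(s_k,1)^2/2$ we obtain
\begin{equation}\label{IJ}
\sum_Is_k^2+|J|\le2\Phi+1 .
\end{equation}
In particular $U=\sum_J(|z_k|^4+1)$ has $\E U\lesssim\Phi+1$. Put $L_0=\sum_I(X_k-2)^2$, and for a monotone
vector $w$ with entries in $[-4,1]$ put
\[
\Delta(w)=\sum_I\bigl((1-w_k)X_k-2\bigr)^2-L_0=\sum_Iw_k^2X_k^2-2\sum_Iw_kX_k(X_k-2).
\]
The vector $(w_k^2)$ is the sum of the monotone vectors $((w_k)_+^2)$ and $((w_k)_-^2)$, each of norm at most
$4\|w\|$. Apply Lemmas~\ref{orth} and~\ref{ordered} to the centred versions of $X_k^2$ and $X_k(X_k-2)$ on
$I$, extended by zero on $J$. This gives a random $\Gamma\ge1$ with $\E\Gamma^2\lesssim\log^3n$ such that
$|\Delta(w)-\E\Delta(w)|\le\Gamma\|w\|$ for all these $w$ simultaneously.

For $k\in I$, Lemma~\ref{orth} also gives $1\le\E X_k^2\lesssim1$ and $|\E X_k(X_k-2)|\le3s_k+C/n$. By the
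Cauchy--Schwarz inequality and (\ref{IJ}),
\begin{equation}\label{Delta}
\|w\|^2-16|J|-C\|w\|(\Gamma+\sqrt\Phi)\ \le\ \Delta(w)\ \le\ C\|w\|^2+C\|w\|(\Gamma+\sqrt\Phi).
\end{equation}
Let $\Xi=\Phi+\Gamma^2+U$. We have $\|1-u\|^2\le\Phi$, and $X_k\le2s_k+2|z_k|^2$ gives
$\sum_J(u_kX_k-2)^2\lesssim\Phi+U$. Hence the upper bound in (\ref{Delta}) yields $L(u)-L_0\lesssim\Xi$.

The entries of $\hat v$ may be large, so we truncate them and put $\hat w_k=1-\min(\hat v_k,5)$. For $v>5$
and $x\ge0$ we have $(vx-2)^2\ge(5x-2)^2-4$. Since $\hat w_k^2=16$ when $\hat v_k>5$, it follows that
\[
L(\hat v)-L_0\ge\Delta(\hat w)-\tfrac14\|\hat w\|^2+\sum_J(\hat v_kX_k-2)^2 .
\]
Combining this with (\ref{basic}) and the lower bound in (\ref{Delta}), we find
\begin{equation}\label{key}
\|\hat w\|^2+\sum_J(\hat v_kX_k-2)^2\lesssim\Xi .
\end{equation}
Lemma~\ref{nonflat} now gives $V(\hat\mu)\lesssim\Xi$. If $\hat t<1/2$, then $\|\hat w\|^2>n/4$, so that
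$n\lesssim\Xi$. If $\hat t\ge1/2$, then $s_k\le2X_k+2|z_k|^2$ gives $\hat u_ks_k\le4\hat v_kX_k+2|z_k|^2$. Using
this on $J$ and $\hat u_k\le1$ on $I$, we get $B(\hat\mu)\lesssim\Xi$ from (\ref{IJ}) and (\ref{key}). In both
cases $\min(\Phi(\hat\mu),n)\lesssim\Xi$. Take expectations and minimize over $\mu$.
\end{proof}

\subsection{Upper bound on the error}
From now on we assume (\ref{poly}). Then $\lambda_{(j)}\asymp j^{-2r/d}$ for $j\ge2$, so that (\ref{spread})
holds for a fixed small $\kappa$ and all large $N$. We reparametrize by $\mu=K^{2r}$, write $V(K)$,
$\hat f_K$ and so on, and put $\hat K=\hat\mu^{1/(2r)}$. We have $u_0=0$, and for $k\ne0$
\[
u_k\asymp\omega(|k|/K),\qquad 1-u_k\asymp1-\sqrt{u_k}\asymp\min(1,K/|k|)^{2r}.
\]
The squared bias and the squared stochastic error of $\hat f_K$ are
\[
b_N(K)=\sum_{k\in F_N}u_k|f_k|^2+\sum_{k\notin F_N}|f_k|^2,\qquad
S(K)=\e^2\sum_k\frac{(1-\sqrt{u_k})^2|z_k|^2}{|a_k|^2}.
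\]
The first is nonincreasing in $K$ and the second nondecreasing. Moreover,
\begin{equation}\label{triangle}
\E\|\hat f_K-f\|^2=b_N(K)+\E S(K),\qquad \Bigl|\,\|\hat f_K-f\|-\sqrt{S(K)}\Bigr|\le\sqrt{b_N(K)} .
\end{equation}
Let $T_N$ be the sum $T$ in (\ref{bgamma}) restricted to $F_N$. Since $4r-2p>d$, summation gives, for
$1\le K\le N$,
\begin{equation}\label{orders}
V(K)\asymp K^d,\quad B(K)\asymp\e^{-4}T_N(K),\quad b_N(K)\asymp b(K),\quad \E S(K)\asymp\e^2K^{2p+d}.
\end{equation}
By Lemma~\ref{orth} the variance of $S(K)$ is $O(\e^4K^{4p+d})$. Thus $S(K)/\E S(K)\to1$ in probability if
$K\to\infty$ with $K\le N$.

Call a deterministic sequence $K=K_N$ \emph{admissible} if $K^d\ge\log^3n$ eventually and $K=o(N)$. Every
sequence between a positive power of $1/\e$ and a multiple of $\e^{-2/(2p+d)}$ is admissible, because
$\tau\le p+d/4$. In the next two propositions $f$ may depend on $N$.

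\begin{prop}\label{upper}
If $K$ is admissible and $\gamma(K)\le C_1\e^2K^{2p+d}$, then
\[
\|\hat f-f\|^2=O_P\Bigl(\e^2K^{2p+d}+\sum_{|k|>K}|f_k|^2\Bigr).
\]
For large $N$ the constants in this bound depend on $f$ and $K$ only through $C_1$.
\end{prop}

\begin{proof}
The assumption and (\ref{orders}) give $\Phi(K)\lesssim K^d=o(n)$. By Theorem~\ref{oracle} and Markov's
inequality, $B(\hat K)+V(\hat K)=O_P(K^d)$. The bound on $V$ gives $\hat K=O_P(K)$, and the monotonicity of $S$
then gives $S(\hat K)=O_P(\e^2K^{2p+d})$. For the bias, the Cauchy--Schwarz inequality yields
\[
\sum_{|k|\le K}\hat u_k|f_k|^2\lesssim\e^2K^{2p}\sum_{|k|\le K}\hat u_ks_k
\lesssim\e^2K^{2p+d/2}B(\hat K)^{1/2}=O_P(\e^2K^{2p+d}).
\]
The other frequencies contribute at most $\sum_{|k|>K}|f_k|^2$ to $b_N(\hat K)$. Now use (\ref{triangle}).
\end{proof}

\subsection{Lower bound on the error}
The oracle inequality does not locate $\hat K$ when $B$ is nearly constant over a long range. We need $B$ to
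drop by a large factor, as in the good bias condition of \cite{SV}. A drop at a single scale suffices, and
we shall see that every nonconstant $f$ has infinitely many such scales.

\begin{prop}\label{lower}
There is a constant $\Lambda\ge2$, not depending on $f$, with the following property. Put
$M=\Lambda^{1/(4p)}$. Suppose that along a sequence of values $N\to\infty$ the numbers $K$ are admissible,
$b(K)=o(\gamma(K))$, and
\begin{equation}\label{drop}
T(MK)\le T(K)/\Lambda,\qquad \Lambda(MK)^d\le\e^{-4}T(K)\le2\Lambda(MK)^d .
\end{equation}
Then $\e^2K^{2p+d}\asymp\gamma(K)$, and eventually $\|\hat f-f\|^2\ge c\,\gamma(K)$ with probability at least $1/2$.
\end{prop}

\begin{proof}
Eventually $MK<N/2$, so that $T(K)-T_N(K)\le T(MK)\le T(K)/2$. By (\ref{orders}) and (\ref{drop}),
\[
B(K)\ge c\Lambda(MK)^d,\qquad \Phi(MK)+\log^3n\le C(MK)^d,
\]
with $c$ and $C$ independent of $\Lambda$. If $\hat K\le K$, then $\Phi(\hat K)\ge B(K)$. Since
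$c\Lambda(MK)^d\le n$ eventually, Theorem~\ref{oracle} gives $P(\hat K\le K)\lesssim1/\Lambda$. We fix $\Lambda$ so
large that this probability is at most $1/4$.

The second part of (\ref{drop}) gives $\e^2K^{2p+d}\asymp\gamma(K)$. On the event $\hat K>K$ we have
$\|\hat f-f\|\ge\sqrt{S(K)}-\sqrt{b_N(K)}$. Here $S(K)\gtrsim\gamma(K)$ with probability tending to one, while
$b_N(K)=o(\gamma(K))$.
\end{proof}

\begin{lem}\label{scales}
Let $f$ be fixed and nonconstant, and let $K_j^0\to\infty$ satisfy $b(K^0_j)=o(\gamma(K^0_j))$. Then there are
$K_j\ge K_j^0$ with $\gamma(K_j)\ge\gamma(K_j^0)$, and odd $N_j\to\infty$, that satisfy the conditions of
Proposition~\ref{lower}.
\end{lem}

\begin{proof}
The function $x^{-4p}\omega(x)^2$ is bounded by one and tends to zero as $x\to0$. By dominated convergence the
positive function $K^{4p}T(K)$ tends to zero as $K\to\infty$. If $T(MK)>T(K)/\Lambda$, then this function is
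larger at $MK$ than at $K$, because $M^{4p}=\Lambda$. This cannot happen at all the points $M^iK_j^0$, $i\ge0$.
Let $K_j$ be the first of these points with $T(MK_j)\le T(K_j)/\Lambda$. Then $\gamma(K_j)\ge\gamma(K_j^0)$, and
$b(K_j)\le b(K_j^0)=o(\gamma(K_j))$.

Let $N_j$ be the least odd $N$ with $\e^{-4}T(K_j)\ge\Lambda(MK_j)^d$. Then $N_j\to\infty$. The ratio of consecutive
values of $\e$ tends to one, so (\ref{drop}) holds for large $j$. From $T(K_j)=o(K_j^{-4p})$ we get
$K_j^{4p+d}=o(\e^{-4})$, and $\e^{-4}\lesssim N_j^{4p+d}$ then gives $K_j=o(N_j)$. Finally $T(K)\gtrsim K^{-8r}$, so that
$\log N_j\lesssim\log K_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $e_j=2^{jd}\sum_{2^j\le|k|<2^{j+1}}|f_k|^4$ for $j\ge0$. For $2^i\le K<2^{i+1}$,
\begin{equation}\label{dyadic}
\gamma(K)^2\asymp\sum_{j\ge i}2^{-(j-i)(4p+d)}e_j+\sum_{j<i}2^{-(i-j)(4p+8\nu-d)}e_j .
\end{equation}
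Both sets of weights are summable. Hence (\ref{cond}), $e_j\to0$ and $\gamma(K)\to0$ are equivalent, and so are
the three corresponding statements of boundedness.

(i) Suppose that $\gamma(K)\to0$. For fixed $\delta>0$ take $K=\delta\e^{-2/(2p+d)}$. Eventually
$\gamma(K)\le\delta^{2p+d}=\e^2K^{2p+d}$. Proposition~\ref{upper} gives $\|\hat f-f\|^2=O_P(\delta^{2p+d})$, with
constants independent of $\delta$. This proves convergence.

Conversely, suppose that $\gamma(K_j^0)$ stays away from zero for some $K_j^0\to\infty$. Since $b(K)\to0$,
Lemma~\ref{scales} and Proposition~\ref{lower} apply. They give $\|\hat f-f\|^2\ge c\gamma(K_j^0)$ with probability at
least $1/2$ along $N_j$. So the rule does not converge. If $\gamma$ is unbounded we can take
$\gamma(K_j^0)\to\infty$.

(ii) Suppose that $\gamma=O(b)$, and let $K$ solve $b(K)=\e^2K^{2p+d}$. This $K$ is admissible, because
$K^{-4r}\lesssim b(K)\lesssim1$. Proposition~\ref{upper} gives $\|\hat f-f\|^2=O_P(b(K))$. On the other hand, every
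$K'\le K$ has $b_N(K')\gtrsim b(K)$ and every $K'\ge K$ has $\E S(K')\gtrsim b(K)$. Thus $R_N(f)\gtrsim b(K)$.

Conversely, suppose that $\gamma(K_j^0)/b(K_j^0)\to\infty$, and take $K_j$ and $N_j$ from Lemma~\ref{scales}. The
squared error of $\hat f$ is at least $c\gamma(K_j)$ with probability at least $1/2$. For fixed $\delta\in(0,1)$ we have
$b(\delta K)\le\delta^{-4r}b(K)$, so that the choice $\delta K_j$ gives
\[
R_{N_j}(f)\lesssim\delta^{-4r}b(K_j)+\delta^{2p+d}\gamma(K_j).
\]
Since $b(K_j)=o(\gamma(K_j))$ and $\delta$ is arbitrary, $R_{N_j}(f)=o(\gamma(K_j))$. \qed

\section{Other measures of whiteness}\label{SecOther}
\subsection{The cumulative periodogram}
Let $q=(n-1)/2$, and list one frequency from each pair $\pm k\ne0$ as $k_1,\dots,k_q$, in order of nondecreasing
length. The \emph{normalized cumulative periodogram} rule, in the minimization form of
\cite[Section~5.5]{Hansen}, minimizes
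\[
D(\mu)=\Bigl(\frac1q\sum_{j=1}^q\Bigl(\frac{P_j(\mu)}{P_q(\mu)}-\frac jq\Bigr)^2\Bigr)^{1/2},\qquad
P_j(\mu)=\sum_{i\le j}u_{k_i}(\mu)X_{k_i}.
\]
Let $\tilde f$ be the Tikhonov estimator at a parameter that minimizes $D$ to within $1/n$.

\begin{thm}\label{ncp}
Assume (\ref{poly}) with $\tau=d/2$ and $p>d/2$, and let the noise be Gaussian. Then for every
$f\in L^2(\TT^d)$ and every sequence $\delta_N\to0$,
\[
\liminf_{N\to\infty}P\bigl(\|\tilde f-f\|^2\ge\delta_NN^{p-d/2}\bigr)\ge\tfrac12 .
\]
\end{thm}

The cumulative periodogram of the noise itself deviates from a line by a Brownian bridge of size $q^{-1/2}$.
With probability about one half, the rule can reduce this deviation by fitting of the order of $\sqrt q$ low
frequencies, whatever the signal. The proof is in Section~\ref{SecProofs}.

\subsection{Spectral flatness}
Another classical measure of whiteness is the ratio of the arithmetic to the geometric mean of the periodogram
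\cite{GM}. For the residual, with the zero frequency omitted, the logarithm of this ratio is
\[
Q(\mu)=\log\Bigl(\frac1{n-1}\sum_{k\ne0}u_k(\mu)X_k\Bigr)-\frac1{n-1}\sum_{k\ne0}\log u_k(\mu),
\]
up to a term free of $\mu$. Its minimizers do not depend on the factor $\e^{-2}$ in $X_k$. Replacing $u_k$ by
$\sqrt{u_k}$ would give Wahba's generalized maximum likelihood criterion \cite{Wahba}. Let $\check f$ be the
Tikhonov estimator at a parameter that minimizes $Q$ to within $1/n$.

\begin{thm}\label{flat}
Assume (\ref{poly}). Then $\|\check f-f\|\to0$ in probability for every $f\in L^2(\TT^d)$. If
$0<\beta\le p+2\nu$, then $\|\check f-f\|^2=O_P(\e^{4\beta/(2\beta+2p+d)})$ uniformly over $\mathcal S^\beta$.
\end{thm}

Thus the restriction (\ref{cond}) comes from the fourth power in (\ref{W}), and not from the idea of whitening the
residual. The proof is again in Section~\ref{SecProofs}.

\section{On the convergence condition}\label{SecCond}
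\subsection{Smoothness classes}
\begin{proof}[Proof of Corollary~\ref{rates}]
(i) If $f\in H^{d/4}$, then the left side of (\ref{cond}) is at most $(\sum_{|k|\ge K}|k|^{d/2}|f_k|^2)^2$, which
tends to zero. If $\beta<d/4$, choose a positive $\alpha\in(\beta,d/4)$. The Weierstrass function
$\sum_j2^{-j\alpha}\cos(2\pi2^jx_1)$ belongs to $H^\beta$ and has $e_j\asymp2^{j(d-4\alpha)}\to\infty$.

(ii) For $\beta\le p+2\nu$ we have $x^{-4p}\omega(x)^2\le x^{4\beta}$. Hence $\gamma(K)\le K^{d/2-2\beta}$ on
$\mathcal S^\beta$. The sequence $K=\e^{-4/(4\beta+4p+d)}$ is admissible and satisfies
$K^{d/2-2\beta}=\e^2K^{2p+d}$. The upper bound follows from Proposition~\ref{upper}.

For the lower bound take $f=K^{-\beta}\cos(2\pi Kx_1)\in\mathcal S^\beta$ with $K$ an integer. Then
$T(K)=K^{-4\beta-4p}/8$ and $T(MK)=M^{-8r}T(K)\le T(K)/\Lambda$. Let $K$ be the largest integer with
$\e^{-4}K^{-4\beta-4p}/8\ge\Lambda(MK)^d$. Then $K\asymp\e^{-4/(4\beta+4p+d)}$, and (\ref{drop}) holds eventually. As
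$b(K)\asymp K^{-2\beta}$ and $\gamma(K)\asymp K^{d/2-2\beta}$, Proposition~\ref{lower} applies.

(iii) On $\mathcal H^\beta$ we have $e_j\lesssim2^{-4j\beta}$, and (\ref{dyadic}) gives $\gamma(K)\lesssim K^{-2\beta}$ because
$4\beta<4p+8\nu-d$. Also $\sum_{|k|>K}|f_k|^2\lesssim K^{-2\beta}$. Apply Proposition~\ref{upper} with
$K=\e^{-2/(2\beta+2p+d)}$.
\end{proof}

\subsection{Images and random fields}
\begin{example}[Bounded variation]
If $|f_k|\lesssim|k|^{-d/2}$, then the left side of (\ref{cond}) is at most a multiple of $\sum_{|k|\ge K}|f_k|^2$, which
tends to zero. A function of bounded variation on $\TT^2$ belongs to $L^2$ and has $|f_k|\lesssim|k|^{-1}$. So the
rule converges for every such image.
\end{example}

\begin{example}[Disc and square]
Let $d=2$ and let $f$ be the indicator of a disc. The classical bound $|f_k|\lesssim|k|^{-3/2}$ and (\ref{dyadic}) give
$\gamma(K)\lesssim1/K$. For small shifts $h$, Parseval's identity gives
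$|h|\lesssim\|f-f(\cdot+h)\|^2\lesssim|h|^2K+b(K)$. Taking $|h|$ a small multiple of $1/K$, we find $b(K)\gtrsim1/K$. Hence
the rule attains the oracle rate.

The indicator of $[0,1/2]^2$ has $\sum_{|k|\ge K}|f_k|^2\lesssim1/K$, so that $b(K)\lesssim1/K$. However,
$|f_{(j,0)}|=1/(2\pi|j|)$ for odd $j$, which gives $\gamma(K)\gtrsim K^{-1/2}$. The rule converges, but not at the oracle
rate.
\end{example}

\begin{example}[Gaussian fields]
Let the $f_k$, $k\ne0$, be centred complex Gaussian with variances $|k|^{-2\beta-d}$, independent apart from
$f_{-k}=\bar f_k$, where $0<\beta<p+2\nu-d/4$. The sums of $|f_k|^2$ and of $|f_k|^4$ over the $j$th dyadic shell have
relative variance $O(2^{-jd})$. By the Borel--Cantelli lemma they are eventually within a factor two of their means,
almost surely. Thus $\gamma(K)\lesssim K^{-2\beta}\lesssim b(K)$, and the rule attains the oracle rate for almost every
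realization.
\end{example}

\section{Discussion}\label{SecDisc}
Theorem~\ref{oracle} allows the symbol $a_k$ to have zeros or to decay exponentially, as for motion blur and
Gaussian blur. Its condition (\ref{spread}) can be checked from the known symbols. Our conclusions on the $L^2$ error
use (\ref{poly}), however, and we do not claim them for these kernels.

The proof of Theorem~\ref{oracle} uses only that the vectors $u$ are nondecreasing with entries in $[0,1]$ and satisfy
(\ref{harm}) below. It therefore applies also to stopping the Landweber iteration by whiteness. There
$u_k=(1-\lambda_k)^{2j}$ with $\lambda_k=|a_k|^2\le1$, and (\ref{spread}) gives $u_{(n+1-m)}\ge\sqrt{u_{(m)}}$, which implies
(\ref{harm}).

We have not treated the total variation penalty, with which the rule is often combined. There can be no similar
result for all convex penalties. For $a_k=1$ and an $\ell^1$ penalty on the Fourier coefficients, the residual
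coefficients are the $Y_k$ with their moduli clipped at a threshold. Every threshold below $\min|Y_k|$ gives $W=1$, the
least possible value, so that the rule returns essentially the raw data.

Theorem~\ref{ncp} concerns minimization of $D$. It does not cover the variant that accepts the strongest
regularization whose residual passes a Kolmogorov--Smirnov test.

\section{Technical proofs}\label{SecProofs}
\subsection{Proof of Theorem~\ref{ncp}}
We index by $i$ instead of $k_i$, noting that $|k_i|\asymp i^{1/d}$. The variables $\zeta_i=|z_{k_i}|^2$ are independent
and standard exponential. Put $A_j(K)=\sum_{i\le j}(1-u_i)\zeta_i$ and $A=A_q$. The function $A$ increases continuously
from $0$ to $\sum_i\zeta_i$. Since $2r>d$, for $1\le K\le N$ it has mean of order $K^d$ and variance $O(K^d)$.

Let $j_0=\lceil q^{d/(4p)}\rceil$, which is $o(\sqrt q)$. From $s_i\lesssim n\,i^{-2p/d}|f_{k_i}|^2$ we get
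$\sum_{i>j_0}s_i=o(\sqrt q)$. Because $2p>d$, the Cauchy--Schwarz inequality also gives
$\sum_{i>j_0}\sqrt{s_i}=o(\sqrt q)$. Hence $\sum_{i>j_0}|X_i-\zeta_i|=o_P(\sqrt q)$. Uniformly in $K$ and $j\ge j_0$ it follows
that
\begin{equation}\label{Pj}
P_j=\sum_{i\le j}\zeta_i+\sqrt q\,x-A_j+o_P(\sqrt q),\qquad x=x(K):=P_{j_0}(K)/\sqrt q\ge0 .
\end{equation}

Let $\langle\cdot,\cdot\rangle_q$ and $\|\cdot\|_q$ be the inner product and norm on $\mathbb R^q$ with weights $1/q$. Put
\[
G_j=\frac1{\sqrt q}\Bigl(\sum_{i\le j}\zeta_i-\frac jq\sum_{i\le q}\zeta_i\Bigr),\qquad h_j=1-\frac jq,\qquad
Z=\langle G,h\rangle_q .
\]
Then $\|h\|_q^2\to1/3$. By Donsker's theorem, $\max_j|G_j|=O_P(1)$ and $Z$ converges in law to a nondegenerate centred
normal variable. For small $\delta>0$ let $\Omega=\{Z\ge\delta,\ \|G\|_q\le1/\delta\}$. Then $\liminf P(\Omega)\to1/2$ as
$\delta\to0$. We fix $\delta$ and work on $\Omega$, where also $Z\le1/\delta$.

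First let $K_0$ solve $A(K_0)=3Z\sqrt q$. With probability tending to one, $K_0^d$ lies between two fixed multiples of
$\sqrt q$. At the lower of these two values $\sum_iu_is_i\lesssim nK^{-2p}=o(\sqrt q)$. Since
$P_{j_0}\le2\sum_iu_is_i+2\sum_{i\le j_0}\zeta_i$, monotonicity gives $x(K_0)=o_P(1)$. At the upper value, the mean of
$\sum_{i>q^{3/4}}(1-u_i)\zeta_i$ is $O(q^{3/4-r/(2d)})=o(\sqrt q)$. Thus $A_j(K_0)=3Z\sqrt q+o_P(\sqrt q)$ uniformly in
$j>q^{3/4}$.

By (\ref{Pj}), at $K_0$ the quantity $q^{-1/2}(P_j-jP_q/q)$ equals $G_j-3Zh_j+o_P(1)$ uniformly in $j>q^{3/4}$. It is
uniformly $O_P(1)$ for the remaining $j$, and $P_q/q\to1$. Therefore
\begin{equation}\label{good}
\sqrt q\,D(K_0)=\bigl(\|G\|_q^2-3Z^2+o_P(1)\bigr)^{1/2}+o_P(1)\le\|G\|_q-\tfrac32\delta^3+o_P(1).
\end{equation}

Next consider any $K$ with $A(K)\le\delta^3\sqrt q$. We have $|A_j-jA/q|\le A$. Also
$\|G+xh\|_q^2\ge\|G\|_q^2+x^2/4$ for large $q$, because $xZ\ge0$. Dropping the terms with $j<j_0$ from $D$ and using
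(\ref{Pj}), we obtain, uniformly in these $K$,
\[
\sqrt q\,D(K)\ge\frac{(\|G\|_q^2+x^2/4)^{1/2}-\delta^3-(1+x)\,o_P(1)}{1+x/\sqrt q+o_P(1)} .
\]
For $x\le4/\delta$ this gives $\sqrt q\,D(K)\ge\|G\|_q-\delta^3-o_P(1)$. For $x>4/\delta$ the numerator is at least $x/3$,
and the ratio exceeds $1/\delta\ge\|G\|_q$, with probability tending to one.

Comparison with (\ref{good}) shows that on $\Omega$, outside an event of vanishing probability, the selected parameter
$\tilde K$ has $A(\tilde K)>\delta^3\sqrt q$. Hence $\tilde K\ge K_1:=c\sqrt N$, for a constant $c>0$ depending on $\delta$. By
(\ref{triangle}), $\|\tilde f-f\|\ge\sqrt{S(K_1)}-\|f\|$. Finally $S(K_1)\gtrsim\e^2K_1^{2p+d}\asymp N^{p-d/2}$ with
probability tending to one. Let $\delta\to0$. \qed

\subsection{Proof of Theorem~\ref{flat}}
Put $\gamma_1(K)=\sum_{k\ne0}|f_k|^2(|k|/K)^{-2p}\omega(|k|/K)$. By dominated convergence $\gamma_1(K)\to0$ for every
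$f\in L^2$. On $\mathcal S^\beta$ with $\beta\le p+2\nu$ we have $\gamma_1(K)\le K^{-2\beta}$. It suffices to prove
Proposition~\ref{upper} for $\check f$, with $\gamma_1$ in place of $\gamma$ and with $\sum_{k\ne0}|f_k|^2$ bounded. The choices
$K=\delta\e^{-2/(2p+d)}$ and $K=\e^{-2/(2\beta+2p+d)}$ then give the two assertions.

Let $K$ be admissible with $\gamma_1(K)\lesssim\e^2K^{2p+d}$, and put $u=u(K)$ and $\psi(v)=v-1-\log v$. All sums in this proof
omit $k=0$. We have $\sum u_ks_k\lesssim K^d$. Moreover $\sum\psi(u_k)\lesssim K^d$, because $\psi(u_k)\lesssim1+\log(K/|k|)$ for
$|k|\le K$ and $\psi(u_k)\lesssim(1-u_k)^2$ otherwise. Take $I$, $J$ and $U$ as in the proof of Theorem~\ref{oracle}. Since
$u_ks_k+(1-u_k)^2\ge3/4$ when $s_k>1$, we get $\E U\lesssim K^d$.

For $L'(v)=\sum(v_kX_k-\log v_k)$ we have $\min_tL'(tu(\mu))=(n-1)(1+Q(\mu))$. Let $\check u$ be the selected vector and
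$\check v=\check t\check u$ its optimal multiple. Then $L'(\check v)\le L'(u)+1$ and $\sum\check v_kX_k=n-1$.

We claim that $\check v$ is bounded. If $|l|\ge N/4$, then $\lambda_l\lesssim\lambda_k$ and hence $\check v_k\lesssim\check v_l$, for every
$k$. Thus $\max_k\check v_k\lesssim n/\sum_{|l|\ge N/4}X_l$. Now $X_l\ge|z_l|^2/2-s_l$ and
$\sum_{|l|\ge N/4}s_l\lesssim\e^{-2}N^{-2p}=o(n)$. By Lemma~\ref{orth}, $\max_k\check v_k\le C$ with probability tending to one.

Put $\eta_k=|z_k|^2-1+2\cdot1_I(k)\re(\bar\theta_kz_k)$. Up to a term free of $v$,
\[
L'(v)=\sum v_ks_k+\sum\psi(v_k)+\sum(v_k-1)\eta_k+2\sum_Jv_k\re(\bar\theta_kz_k).
\]
For monotone $v$, Lemmas~\ref{orth} and~\ref{ordered} bound the third sum in absolute value by $\Gamma\|1-v\|$, with
$\E\Gamma^2\lesssim\log^3n$. For $v\le C$ the last term is at most $\frac12\sum v_ks_k+2CU$ in absolute value, and
$\psi(v_k)\gtrsim(1-v_k)^2$. Applying these bounds to $\check v$ and to $u$ gives
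\[
\sum\check v_ks_k+\|1-\check v\|^2=O_P(K^d).
\]
As $K^d=o(n)$, we have $\check t\ge1/2$ with probability tending to one. So $\sum\check u_ks_k=O_P(K^d)$, and
Lemma~\ref{nonflat} gives $\|1-\check u\|^2=O_P(K^d)$. The second bound controls the stochastic error as in
Proposition~\ref{upper}. The first controls the bias, since
$\sum_{|k|\le K}\check u_k|f_k|^2\lesssim\e^2K^{2p}\sum\check u_ks_k$. \qed

\section{Technical results}\label{SecTech}
The $z_k$ are dependent if the noise is not Gaussian. The first lemma replaces independence.

\begin{lem}\label{orth}
For $k\ne0$ we have $\E X_k=1+s_k$ and $\E X_k^2=s_k^2+4s_k+2+\chi_4/n$, where $\chi_j$ is the $j$th cumulant of $\xi(0)$.
For $k\in F_N$ let $\eta_k$ be a centred real-valued polynomial in $z_k$ and $\bar z_k$ of degree at most four, with
uniformly bounded coefficients. Then $\E(\sum_k\alpha_k\eta_k)^2\lesssim\sum_k\alpha_k^2$ for all real $\alpha_k$.
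\end{lem}

\begin{proof}
We have $\bar z_k=z_{-k}$. For $j\le8$ the joint cumulant of $z_{k_1},\dots,z_{k_j}$ is $\chi_jn^{1-j/2}$ if
$k_1+\dots+k_j\equiv0$ modulo $N$, and zero otherwise. As $N$ is odd, for $k\ne0$ this gives $\E z_k^2=\E|z_k|^2z_k=0$ and
$\E|z_k|^4=2+\chi_4/n$. The moment formulas follow.

All $\eta_k$ have bounded variance, so we may omit $k=0$. By the moment--cumulant formula \cite{LS}, the covariance of a
monomial in $z_{\pm k}$ and a monomial in $z_{\pm l}$ is a sum of products of cumulants. The sum runs over those
partitions of the factors in which some block meets both monomials. Such a block contributes zero if it has size two,
unless $l\equiv\pm k$. It contributes zero if it has size three, unless $l\equiv\pm2k$ or $2l\equiv\pm k$. A larger block
contributes $O(1/n)$, and all other blocks contribute $O(1)$. For each $k$ the covariance of $\eta_k$ and $\eta_l$ is
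therefore $O(1/n)$, except for at most six values of $l$. The covariance matrix has bounded absolute row sums, and hence
bounded operator norm.
\end{proof}

\begin{lem}\label{ordered}
Let $n\ge3$, and suppose that $\E(\sum_{k=1}^n\alpha_k\eta_k)^2\le\|\alpha\|^2$ for all $\alpha\in\mathbb R^n$. Then there is a
random variable $\Gamma$ with $\E\Gamma^2\lesssim\log^3n$ such that $|\sum_kg_k\eta_k|\le\Gamma\|g\|$ for every monotone sequence $g$.
\end{lem}

\begin{proof}
By splitting $g$ into its positive and negative parts and reversing the order if necessary, we may assume that
$g_1\ge\dots\ge g_n\ge0$. Let $M_j$ be the maximum of $|\eta_1+\dots+\eta_k|$ over $k\le\min(2^{j+1},n)$. We use the
Rademacher--Menshov argument. Each of these partial sums consists of at most $j+2$ dyadic blocks of different lengths,
and the second moments of all blocks of a given length add up to at most $2^{j+1}$. Hence
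$\E M_j^2\le(j+2)^22^{j+1}$. Summation by parts and the Cauchy--Schwarz inequality give
\[
\Bigl|\sum_kg_k\eta_k\Bigr|\le\sum_{2^j\le n}g_{2^j}M_j
\le\Bigl(\sum_{2^j\le n}2^jg_{2^j}^2\Bigr)^{1/2}\Bigl(\sum_{2^j\le n}2^{-j}M_j^2\Bigr)^{1/2}.
\]
The first factor is at most $\sqrt2\|g\|$, and the square of the second has mean $O(\log^3n)$.
\end{proof}

The last lemma shows that rescaling cannot hide the frequencies that have been fitted.

\begin{lem}\label{nonflat}
Assume (\ref{spread}). For $u=u(\mu)$ and $t\ge0$ put $w_k=1-\min(tu_k,5)$. Then $\|1-u\|^2\le8\|w\|^2/\kappa$.
\end{lem}

\begin{proof}
We use the enumeration of Section~\ref{SecRWP} and put $m'=n+1-m$. For $x=\mu\lambda_{(m)}$,
\begin{equation}\label{harm}
\frac{2u_{(m)}}{1+u_{(m)}}=\frac1{1+x+x^2/2}\le\frac1{(1+x/2)^2}\le u_{(m')} .
\end{equation}
By monotonicity $u_{(k)}\le u_{(m')}(1+u_{(k)})/2$ for all $k\le m$. Put $y=(-w_{(m')})_+$. We claim that
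\[
(1-u_{(k)})/2\le|w_{(k)}|+y,\qquad k\le m .
\]
This is clear if $y\ge1$. Otherwise $tu_{(m')}\le1+y$, so that $tu_{(k)}\le(1+u_{(k)})/2+y$, and the claim follows.

Since $y\le|w_{(l)}|$ for the $m$ indices $l\ge m'$, squaring and summing gives $\sum_{k\le m}(1-u_{(k)})^2\le8\|w\|^2$.
Finally $1-u$ is nonnegative and nonincreasing, so the full sum is at most $n/m\le1/\kappa$ times this partial sum.
\end{proof}

\end{document}
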